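\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\kdots}{,\ldots ,}

\title[Counting sums from a multiplicative group]{A short proof of an asymptotic formula for sums from a multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field, $a_1\kdots a_k\in K^*$, and let $\Gamma\subset (K^*)^k$ be a finitely generated group of rank $r\geq 1$ on which no quotient $x_i/x_j$ with $i\neq j$ has finite order. Evertse, Gy\H{o}ry, Hajdu, Luca and Remete found an asymptotic formula for the number of $\xv\in\Gamma$ for which $a_1x_1+\cdots +a_kx_k$ has height at most $X$ and no vanishing subsum. We give a short proof whose only deep ingredient is the classical, qualitative Subspace Theorem. It also reduces the error term to $O((\log X)^{r-1}\log\log X)$, which is best possible up to the factor $\log\log X$.
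\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix a number field $K$, an integer $k\geq 2$, coefficients $a_1\kdots a_k\in K^*$, and a finitely generated group $\Gamma\subset (K^*)^k$ of rank $r\geq 1$. Writing $H$ for the absolute Weil height, we want to count the points $\xv =(x_1\kdots x_k)\in\Gamma$ such that
\[
H(a_1x_1+\cdots +a_kx_k)\leq X
\]
and no non-empty subsum of $a_1x_1+\cdots +a_kx_k$ is zero.

Problems of this kind go back to Everest \cite{everest1,everest}, who treated sums of $S$-units. Corvaja, Demeio, Rapinchuk, Ren and Zannier \cite{cdrrz} obtained an asymptotic formula, without error term, for the number of values of bounded height of a purely exponential polynomial. The closest work to ours is that of Evertse, Gy\H{o}ry, Hajdu, Luca and Remete \cite{eghlr}. Their main theorem \cite[Theorem 2.1]{eghlr} says that if no quotient $x_i/x_j$ with $i\neq j$ is a root of unity on all of $\Gamma$, then the number of points in question is
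\begin{equation}\label{eq:old}
c(\Gamma )(\log X)^r\left(1+O\Big(\Big(\frac{(\log\log X)^2}{\log X}\Big)^{1/(r+4)}\Big)\right),
\end{equation}
with an explicit constant $c(\Gamma )>0$. Their proof combines the quantitative Parametric Subspace Theorem of Evertse and Ferretti \cite{evfer}, a covering lemma, the uniform bound of Evertse, Schlickewei and Schmidt \cite{evss} for unit equations, and a height inequality of Evertse \cite{evertse}.

We dispense with the first three of these tools, and need only a crude form of the fourth, which we derive from the qualitative Subspace Theorem. Under the same hypothesis we obtain the stronger formula
\begin{equation}\label{eq:new}
c(\Gamma )(\log X)^r+O\big((\log X)^{r-1}\log\log X\big),
\end{equation}
see Theorem \ref{thm:main} below. As in \cite{eghlr}, the implied constant is ineffective. Some Diophantine input is unavoidable, since the mere finiteness of our count implies that $a_1x_1+\cdots +a_kx_k=1$ has only finitely many solutions in $\Gamma$ without vanishing subsums. We do not revisit the further results of \cite{eghlr}, which concern linear recurrences and special groups $\Gamma$.

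Like the authors of \cite{eghlr}, we compare our set with the set of $\xv\in\Gamma$ with $H(\xv )\leq X$. The new step is to study cancellation in the sum along geometric progressions $\xv ,\xv\uv\kdots\xv\uv^{N-1}$, for one fixed $\uv\in\Gamma$. By Cramer's rule, only boundedly many terms of such a progression can lose more than a constant times $N$ in logarithmic height. So the points with such a loss have density $O(1/N)$. We apply this in the shell where $|\log H(\xv )-\log X|$ is of order $N$. This shell has $O(N(\log X)^{r-1})$ points, and therefore contributes $O((\log X)^{r-1})$ to the error. Summing over $N=1,2,4,\ldots$ gives \eqref{eq:new}.

Section \ref{sec2} contains the notation and the precise statement, Section \ref{sec3} the lemmas, and Section \ref{sec4} the counting argument.

\section{Notation and results}\label{sec2}

Let $M_K$ be the set of places of $K$. For $v\in M_K$ put $\|\cdot\|_v:=|\cdot |_v^{[K_v:\Qq_v]/[K:\Qq ]}$, where $|\cdot |_v$ extends one of the usual absolute values of $\Qq$. With this normalization the product formula holds. If $S\subset M_K$ is finite and contains the infinite places, $U_S$ denotes the group of $S$-units.

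Vectors are multiplied coordinatewise. For $\yv =(y_1\kdots y_l)\in K^l$ we write
\[
\Sigma (\yv ):=y_1+\cdots +y_l,\qquad \|\yv\|_v:=\max_i\|y_i\|_v,
\]
\[
H(\yv ):=\prod_{v\in M_K}\max (1,\|\yv\|_v),\qquad h(\yv ):=\log H(\yv ),\qquad P(\yv ):=\prod_{v\in M_K}\|\yv\|_v .
\]
Thus $P$ is the projective height, and the case $l=1$ of $H$ and $h$ gives the heights of a number. We call $\yv$ \emph{non-degenerate} if $\sum_{i\in I}y_i\neq 0$ for all non-empty $I\subseteq\{1\kdots l\}$, and \emph{degenerate} otherwise.

We use the basic properties of heights \cite[Chapter 1]{bg} freely. Among them are
\[
h(\xv\yv )\leq h(\xv )+h(\yv ),\qquad h(\Sigma (\yv ))\leq h(\yv )+\log l,\qquad \|\Sigma (\yv )\|_v\leq l\|\yv\|_v,
\]
the relations $\log\|\alpha\|_v\leq h(\alpha )=h(\alpha^{-1})$ for $\alpha\in K^*$, and Northcott's theorem that $K^l$ has only finitely many points of bounded height $h$.

Let $\Gamma\subset (K^*)^k$ be a finitely generated group of rank $r\geq 1$, and let $\gv_i=(g_{i1}\kdots g_{ik})\in\Gamma$ $(i=1\kdots r)$ represent a basis of $\Gamma /\Gamma_{\rm tors}$. For $\xi\in\Rr^r$ put
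\[
F(\xi ):=\sum_{v\in M_K}\max\Big(0,\ \sum_{i=1}^r\xi_i\log\|g_{i1}\|_v\kdots\sum_{i=1}^r\xi_i\log\|g_{ik}\|_v\Big).
\]
Only finitely many places contribute, and
\begin{equation}\label{eq:F}
h(\zeta\gv_1^{z_1}\cdots\gv_r^{z_r})=F(\zv )\qquad (\zeta\in\Gamma_{\rm tors},\ \zv\in\Zz^r).
\end{equation}
The constant in \eqref{eq:old} and \eqref{eq:new} is
\[
c(\Gamma ):=|\Gamma_{\rm tors}|\cdot{\rm vol}\,\{\xi\in\Rr^r:\ F(\xi )\leq 1\}.
\]
Finally, for $\av\in (K^*)^k$ let
\begin{align*}
\VV_{\Gamma ,\av}(X)&:=\{\xv\in\Gamma :\ \av\xv\text{ is non-degenerate and }H(\Sigma (\av\xv ))\leq X\},\\
\HH_{\Gamma}(X)&:=\{\xv\in\Gamma :\ H(\xv )\leq X\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $k\geq 2$, let $\av\in (K^*)^k$, and let $\Gamma\subset (K^*)^k$ be a finitely generated group of rank $r\geq 1$. Suppose that
\begin{equation}\label{eq:hyp}
\text{whenever $i\neq j$, the quotient $x_i/x_j$ has infinite order for some $\xv\in\Gamma$.}
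\end{equation}
Then, as $X\to\infty$, the symmetric difference of $\VV_{\Gamma ,\av}(X)$ and $\HH_{\Gamma}(X)$ has $O((\log X)^{r-1}\log\log X)$ elements, and
\[
|\VV_{\Gamma ,\av}(X)|=c(\Gamma )(\log X)^r+O\big((\log X)^{r-1}\log\log X\big).
\]
The implied constants depend only on $\Gamma$ and $\av$.
\end{theorem}

The relative error here is $O(\log\log X/\log X)$, so the theorem contains \eqref{eq:old}.

The error term cannot be replaced by $o((\log X)^{r-1})$. To see this, take $K=\Qq$, $\Gamma =\langle 2\rangle^k$ and $\av =(1\kdots 1)$, so that $r=k$. Between $X=2^n$ and $X=2^n+k2^{n/2}$ the main term changes by $o(1)$ as $n\to\infty$. But $\VV_{\Gamma ,\av}(X)$ gains all the points $(2^n,2^{n_2}\kdots 2^{n_k})$ with $0\leq n_i\leq n/2$, and there are at least $(n/2)^{r-1}$ of these.

\section{Auxiliary results}\label{sec3}

The one deep result that we quote is the Subspace Theorem of Schmidt \cite{schmidt} and Schlickewei \cite{schlickewei}, in the form of \cite[Theorem 7.2.2]{bg}.

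\begin{lemma}\label{lem:subspace}
Let $S\subset M_K$ be finite, $l\geq 2$ and $\varepsilon >0$. For each $v\in S$ let $L_{1v}\kdots L_{lv}\in K[Y_1\kdots Y_l]$ be linearly independent linear forms. Then finitely many hyperplanes of $K^l$ contain all non-zero $\yv\in K^l$ with
\begin{equation}\label{eq:subspace}
\prod_{v\in S}\prod_{i=1}^l\frac{\|L_{iv}(\yv )\|_v}{\|\yv\|_v}<P(\yv )^{-l-\varepsilon}.
\end{equation}
\end{lemma}

The next lemma is a weak form of well-known results of Evertse \cite{evertse} and of van der Poorten and Schlickewei \cite{vdps}. We include the classical induction, which is short because any constant will do in part (i).

\begin{lemma}\label{lem:units}
Let $S\subset M_K$ be finite and contain the infinite places, and let $l\geq 1$.

{\rm (i)} Every non-degenerate $\yv\in U_S^l$ satisfies $h(\yv )\ll h(\Sigma (\yv ))+1$, with an implied constant depending only on $K,S,l$.

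{\rm (ii)} There is a finite set $\Lambda\subset K^*$ such that every $\yv\in U_S^l$ with $\Sigma (\yv )=0$ has $y_i/y_j\in\Lambda$ for some $i\neq j$.
\end{lemma}

\begin{proof}
(i) We use induction on $l$, for all $S$ at once. The case $l=1$ is trivial. Let $l\geq 2$ and $\alpha :=\Sigma (\yv )\neq 0$. It suffices to find one index $i$ with $h(y_i)\ll h(\alpha )+1$, because the induction hypothesis then applies to the other coordinates, whose sum is $\alpha -y_i$.

If $P(\yv )\leq H(\alpha )^2$, then $H(\yv /y_1)=P(\yv )\leq H(\alpha )^2$. So $y_1=\alpha /\Sigma (\yv /y_1)$ satisfies $h(y_1)\leq 3h(\alpha )+\log l$.

Now let $P(\yv )>H(\alpha )^2$. For each $v\in S$ choose $i$ with $\|y_i\|_v=\|\yv\|_v$, and take the forms $Y_1\kdots Y_l$ with $Y_i$ replaced by $Y_1+\cdots +Y_l$. Since the coordinates of $\yv$ are $S$-units, the left-hand side of \eqref{eq:subspace} equals
\[
P(\yv )^{-l-1}\prod_{v\in S}\|\alpha\|_v\leq P(\yv )^{-l-1}H(\alpha )<P(\yv )^{-l-1/2}.
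\]
Only finitely many systems of forms occur, so by Lemma \ref{lem:subspace}, $\yv$ lies on one of finitely many fixed hyperplanes. Use its equation to eliminate one coordinate from $\alpha =\Sigma (\yv )$, and then delete vanishing subsums until none is left. This gives a non-degenerate representation $\alpha =\sum_{i\in I}c_iy_i$ with $1\leq |I|<l$ and with the $c_i$ in a fixed finite subset of $K^*$. Enlarge $S$ so that this subset consists of $S$-units. The induction hypothesis yields $h(c_iy_i)\ll h(\alpha )+1$, and so $h(y_i)\ll h(\alpha )+1$, for $i\in I$.

(ii) Take a minimal non-empty vanishing subsum $\sum_{i\in I}y_i$ and an index $j\in I$. The vector $(y_i/y_j)_{i\in I\setminus\{j\}}$ is non-degenerate and has sum $-1$. By (i) its height is bounded, and Northcott's theorem applies.
\end{proof}

Next we need the standard lattice point count, which is also used in \cite[Section 3]{eghlr}.

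\begin{lemma}\label{lem:lattice}
We have $0<c(\Gamma )<\infty$, and for $T,W\geq 1$,
\begin{align}
\label{eq:ball}
|\{\xv\in\Gamma :\ h(\xv )\leq T\}|&=c(\Gamma )T^r+O(T^{r-1}),\\
\label{eq:shell}
|\{\xv\in\Gamma :\ |h(\xv )-T|\leq W\}|&\ll W(T+W)^{r-1}.
\end{align}
The implied constants depend only on $\Gamma$.
\end{lemma}

\begin{proof}
The function $F$ is non-negative, Lipschitz and positively homogeneous. So there is $c>0$ such that $|F(\xi )-F(\zv )|\leq c$ for all $\zv\in\Zz^r$ and all $\xi$ in the cube $\zv +[0,1)^r$. If $F$ vanished on a ray, then by \eqref{eq:F} the cubes meeting this ray would give infinitely many $\xv\in\Gamma$ with $h(\xv )\leq c$, which is impossible. Hence $\{F\leq 1\}$ is a bounded neighbourhood of $0$, and $0<c(\Gamma )<\infty$.

The union of the cubes with $F(\zv )\leq T$ lies between $\{F\leq T-c\}$ and $\{F\leq T+c\}$. The union of those with $|F(\zv )-T|\leq W$ lies in $\{|F-T|\leq W+c\}$. Now compare volumes, using \eqref{eq:F} and the identity $|\Gamma_{\rm tors}|\cdot{\rm vol}\,\{F\leq t\}=c(\Gamma )\max (t,0)^r$.
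\end{proof}

The last lemma is what replaces the quantitative Subspace Theorem. It says that a power sum is rarely small, uniformly in its coefficients. The two devices in its proof are known. Expanding a vanishing determinant into a unit equation is an idea from \cite{egst,eg}. Playing small linear forms against the height of a determinant is the usual way to prove a gap principle in Diophantine approximation.

\begin{lemma}\label{lem:power}
Let $\uv\in (K^*)^k$ be such that no $u_i/u_j$ with $i\neq j$ is a root of unity. There are $m,C_1>0$, depending only on $K$ and $\uv$, such that for all $\bv\in K^k$, all $v\in M_K$ and all integers $N\geq 1$, the inequality
\begin{equation}\label{eq:small}
\|b_1u_1^n+\cdots +b_ku_k^n\|_v<e^{-C_1N}\|\bv\|_v
\end{equation}
has at most $m$ solutions $n\in\{0\kdots N-1\}$.
\end{lemma}

\begin{proof}
For integers $n_1\kdots n_k$ consider
\[
D(n_1\kdots n_k):=\det\big(u_i^{n_j}\big)_{i,j}=\sum_{\sigma}{\rm sgn}(\sigma )\prod_{j=1}^ku_{\sigma (j)}^{n_j},
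\]
where $\sigma$ runs over the permutations of $\{1\kdots k\}$. This is a sum of $k!$ elements of $U_S$, for a fixed $S$. If it is zero, then by Lemma \ref{lem:units}(ii) there are $\sigma\neq\tau$ and $\lambda$ in a fixed finite set $\Lambda$ with
\[
{\rm sgn}(\sigma\tau )\prod_{j=1}^k\big(u_{\sigma (j)}/u_{\tau (j)}\big)^{n_j}=\lambda .
\]
Given $\sigma ,\tau ,\lambda$, choose $j$ with $\sigma (j)\neq\tau (j)$. As $u_{\sigma (j)}/u_{\tau (j)}$ is not a root of unity, $n_j$ is determined by the other exponents. Hence, for any finite $A\subset\Zz$, the function $D$ has at most $m|A|^{k-1}$ zeros in $A^k$, where $m:=(k!)^2|\Lambda |$. In particular, if $|A|>m$, then $D$ does not vanish identically on $A^k$.

Now let $n_1\kdots n_k\in\{0\kdots N-1\}$ satisfy $D(n_1\kdots n_k)\neq 0$. By Cramer's rule,
\[
b_i=\sum_{j=1}^k\beta_{ij}\,\Sigma (\bv\uv^{n_j})\qquad (i=1\kdots k),
\]
where each $\beta_{ij}$ is, up to sign, a minor of the matrix $(u_i^{n_j})$ divided by its determinant. The entries of this matrix have logarithmic height at most $Nh(\uv )$, so $h(\beta_{ij})\leq C_0N$ with $C_0$ depending only on $\uv$. With $C_1:=C_0+\log k$ we get
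\[
\|\bv\|_v\leq e^{C_1N}\max_j\|\Sigma (\bv\uv^{n_j})\|_v ,
\]
so $n_1\kdots n_k$ cannot all satisfy \eqref{eq:small}. Thus, if $A$ is the set of solutions of \eqref{eq:small}, then $D$ vanishes on $A^k$, and therefore $|A|\leq m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

Heights do not depend on the ambient field, so we may assume that $K$ is generated by the coordinates of $\av$ and of the points of $\Gamma$. All constants below then depend only on $\Gamma$ and $\av$. Put $T:=\log X$ and assume $T\geq 2$. Fix a finite set of places $S$, containing the infinite ones, with $\av\in U_S^k$ and $\Gamma\subset U_S^k$.

By \eqref{eq:hyp}, for $i\neq j$ the points $\xv\in\Gamma$ for which $x_i/x_j$ is a root of unity form a subgroup of rank less than $r$. Finitely many such subgroups cannot cover $\Gamma$. So we can fix $\uv\in\Gamma$ to which Lemma \ref{lem:power} applies. With $m$ and $C_1$ from that lemma, put
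\[
C:=|S|C_1+h(\uv )+h(\uv^{-1})+h(\av )+h(\av^{-1})+k,\qquad m':=(2^k+|S|)m.
\]
For an integer $N\geq 1$, call $\xv\in\Gamma$ \emph{$N$-exceptional} if
\[
\av\xv\text{ is degenerate}\qquad\text{or}\qquad h(\Sigma (\av\xv ))<h(\xv )-CN.
\]

\medskip\noindent
\emph{Step 1. For each $\yv\in\Gamma$, at most $m'$ of the points $\yv\uv^n$ with $0\leq n<N$ are $N$-exceptional.}

Put $\bv :=\av\yv$. Each non-empty subsum of $\Sigma (\bv\uv^n)$ vanishes for at most $m$ of these $n$, by Lemma \ref{lem:power} with the remaining coordinates of $\bv$ replaced by $0$. By the same lemma, all but at most $|S|m$ of these $n$ satisfy
\[
\|\Sigma (\bv\uv^n)\|_v\geq e^{-C_1N}\|\bv\|_v\quad\text{for every }v\in S.
\]
For such $n$, since $\|\bv\|_v=1$ outside $S$, we have
\[
h(\Sigma (\bv\uv^n))\geq h(\bv )-|S|C_1N\geq h(\yv\uv^n)-CN.
\]
The last inequality holds because $h(\yv\uv^n)\leq h(\bv )+h(\av^{-1})+Nh(\uv )$.

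\medskip\noindent
\emph{Step 2. The set $\EE_N$ of $N$-exceptional points $\xv$ with $|h(\xv )-T|\leq 2CN$ has $\ll (T+N)^{r-1}$ elements.}

Consider the map
\[
\EE_N\times\{0\kdots N-1\}\to\Gamma ,\qquad (\xv ,n)\mapsto\yv :=\xv\uv^{-n}.
\]
By Step 1, it is at most $m'$-to-one. Since $|h(\yv )-h(\xv )|\leq CN$, every $\yv$ in the image satisfies $|h(\yv )-T|\leq 3CN$. So \eqref{eq:shell} gives $N|\EE_N|\ll N(T+N)^{r-1}$.

\medskip\noindent
\emph{Step 3. Summation over dyadic $N$.}

Let $\xv$ lie in exactly one of $\VV :=\VV_{\Gamma ,\av}(X)$ and $\HH :=\HH_{\Gamma}(X)$. Then $h(\xv )\ll T$. This is clear if $\xv\in\HH$, and follows from Lemma \ref{lem:units}(i), applied to $\av\xv$, if $\xv\in\VV$.

By \eqref{eq:shell}, only $O(T^{r-1})$ points have $|h(\xv )-T|\leq C$. If $\xv$ is not one of them, there is $N\in\{1,2,4,\ldots\}$ with
\[
CN<|h(\xv )-T|\leq 2CN,
\]
and necessarily $N\ll T$. We check that $\xv\in\EE_N$.
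\begin{itemize}
\item If $\xv\in\VV\setminus\HH$, then $h(\Sigma (\av\xv ))\leq T<h(\xv )-CN$.
\item If $\xv\in\HH\setminus\VV$, then $h(\Sigma (\av\xv ))\leq h(\xv )+C<T$. As $\xv\notin\VV$, the vector $\av\xv$ must be degenerate.
\end{itemize}
There are $O(\log T)$ possible values of $N$, and by Step 2 each of them accounts for $O(T^{r-1})$ points. Hence the symmetric difference of $\VV$ and $\HH$ has $O(T^{r-1}\log T)$ elements. Together with \eqref{eq:ball}, this gives
\[
|\VV_{\Gamma ,\av}(X)|=c(\Gamma )T^r+O(T^{r-1}\log T),
\]
as required.\qed

\end{document}
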